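\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title{Compactness and Rigidity of K\"ahler--Ricci Shrinker Surfaces\\
via the Hodge Index Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use the Hodge index inequality to give a short proof that a complete
noncompact K\"ahler--Ricci shrinker surface with nonnegative Ricci curvature is
$\CC^2$ or $\PP^1\times\CC$.
\end{abstract}

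\tableofcontents

\section{Introduction}

Singularities of Hamilton's Ricci flow \cite{Ham82} are studied through its
self-similar solutions. The shrinking ones, called \emph{Ricci shrinkers}, are
complete connected Riemannian manifolds $(X,g)$ carrying a function $f$ such
that, after scaling,
\begin{equation}\label{soliton}
  \Ric+\nabla^2f=g .
\end{equation}
When $g$ is K\"ahler with complex structure $J$, one calls $(X,g,J,f)$ a
\emph{K\"ahler--Ricci shrinker}. In complex dimension two these have been
classified in a series of papers \cite{CDS24,CCD,BCCD24,LW26}. In general, even
the effect of the sign of the Ricci curvature is not understood; see
\cite{CKM25}.

\begin{question}
Can a noncompact Ricci shrinker have positive Ricci curvature?
\end{question}

Munteanu--Wang \cite{MW17} showed that it cannot if the sectional curvature is
nonnegative. In the K\"ahler case, Ni \cite{Ni05} showed the same for
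nonnegative bisectional curvature. For K\"ahler surfaces, Xu--Zhang proved the
following without appealing to the classification.

\begin{theorem}[{\cite[Theorem 1.4]{XZ26a}}]\label{main}
Let $(X,g,J,f)$ be a complete K\"ahler--Ricci shrinker of complex dimension two.
\begin{enumerate}
\item If $\Ric>0$, then $X$ is a compact Fano surface.
\item If $\Ric\ge0$ and $X$ is noncompact, then $X$ is holomorphically isometric
to the Gaussian shrinker $\CC^2$ or to the product shrinker $\PP^1\times\CC$.
\end{enumerate}
\end{theorem}

Their proof combines the Fano fibration theorem of Sun--Zhang \cite{SZ24}, a
case analysis of the central fiber, and the spectral gap of the drifted
Laplacian. They later obtained a splitting theorem in all dimensions
\cite{XZ26b}, using the fibration, Berndtsson's positivity theorem, and the
limit of $e^{-2t}f\circ\Phi_t$, where $\Phi_t$ is the flow of $\nabla f$. The
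simplest earlier proof we know is that of Shi--Xu \cite[Section 5]{SX26}, which
also works in all dimensions and avoids algebraic geometry. It keeps the
limiting potential, whose complex Hessian is at first defined only almost
everywhere. From a weighted identity along the flow, Shi--Xu show that this
Hessian is a smooth projection, and they then construct local product charts.

The proof given here needs no fibration, no flow, and no limiting potential. It
rests on one observation. If $\rho$ is the Ricci form, then on a surface
\[
  \Theta=*\,(e^{-f}\rho)
\]
is a \emph{closed} $(1,1)$-form. On a compact K\"ahler surface the Hodge index
theorem says that
$\int\Theta^2\le(\int\Theta\wedge\omega)^2/\int\omega^2$. When the volume is
infinite, this becomes $\int\Theta^2\le0$. But $\Theta^2$ is a positive multiple
of $\det\Ric$, so we obtain the following.

\begin{theorem}[Ricci Degeneracy]\label{degenerate}
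On a complete noncompact K\"ahler--Ricci shrinker surface with $\Ric\ge0$, the
Ricci tensor has a nontrivial kernel at every point.
\end{theorem}

This already gives the first part of Theorem~\ref{main}. For the second part,
the degeneracy lets us replace the limiting potential by the explicit smooth
function
\[
  u=f-\log R,
\]
where $R$ is the scalar curvature. Stokes' theorem and Bochner's formula show
that $\nabla^2u$ is the projection onto $\ker\Ric$, and the splitting follows.
The method is specific to complex dimension two. It does not recover the
higher-dimensional results of \cite{XZ26a,XZ26b,SX26}.

Several ingredients come from earlier work. The identity
$\operatorname{div}(e^{-f}\Ric)=0$ is standard, and it is also the starting
point of \cite{SX26}. Proposition~\ref{hodge} is the classical proof of the
Hodge index theorem combined with Yau's $L^2$ Liouville theorem \cite{Yau76}.
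The use of Bochner's formula to pass from a complex Hessian to the full Hessian
is taken from \cite{XZ26b}. Closed forms attached to the eigenspaces of $\Ric$
appear in the splitting theorem of \cite{ADM01}. To our knowledge, the
application of the Hodge index inequality to $\Theta$ and the use of the
potential $f-\log R$ are new.

Section~2 fixes notation and states the classical facts that we quote.
Section~3 proves Theorem~\ref{degenerate}. Section~4 shows that $\ker\Ric$ is
parallel and completes the proof of Theorem~\ref{main}.

\section{Preliminaries}

\subsection{Ricci shrinkers}

We identify symmetric two-tensors with self-adjoint endomorphisms and write
$V=\nabla f$. Thus \eqref{soliton} reads $\nabla V=I-\Ric$. After a constant is
added to $f$, the usual soliton identities hold (see \cite{Cho23}):
\begin{equation}\label{identities}
  R+|V|^2=2f,\qquad \nabla R=2\Ric(V),\qquad
  \Delta R-\langle V,\nabla R\rangle=2R-2|\Ric|^2 .
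\end{equation}
Besides the de Rham decomposition theorem, we quote the following results.

\begin{enumerate}
\item[(A)] On a Ricci shrinker with base point $p$, one has
$f\ge c\,d(p,\cdot)^2-C$ for some constants $c,C>0$ (Cao--Zhou \cite{CZ10}).
\item[(B)] A complete noncompact manifold with $\Ric\ge0$ has at most Euclidean
volume growth (Bishop) and infinite volume (Calabi, Yau \cite{Yau76}).
\item[(C)] A complete connected manifold with a function $f$ satisfying
$\nabla^2f=g$ is Euclidean space, and $f=\frac12|x|^2+\mathrm{const}$ (Tashiro
\cite{Tas65}).
\item[(D)] A nonflat simply connected Ricci shrinker of real dimension two is
the round sphere (Hamilton \cite{Ham88}; see \cite[Chapter 3]{Cho23}).
\end{enumerate}

\subsection{Forms on a K\"ahler surface}

Let $(X,g,J)$ be a K\"ahler surface, with K\"ahler form
$\omega=g(J\cdot,\cdot)$ and volume form $d\mu=\omega^2/2$. Every real
$(1,1)$-form can be written as $\omega_A=g(JA\,\cdot,\cdot)$, where $A$ is
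self-adjoint and commutes with $J$. For example, $\rho=\omega_{\Ric}$. We view
$A$ as a Hermitian $2\times2$ matrix, and $\tr$ and $\det$ refer to this matrix.
In particular $\tr\Ric=R/2$. Norms of tensors are the Riemannian ones.
Diagonalizing $A$ gives
\begin{equation}\label{algebra}
  \omega_A^2=2\det A\,d\mu\le\tfrac12(\tr A)^2\,d\mu,
  \qquad *\,\omega_A=(\tr A)\,\omega-\omega_A .
\end{equation}
The star operator simply exchanges the two eigenvalues.

For a real function $\psi$, let $H_\psi=\frac12(\nabla^2\psi-J\nabla^2\psi J)$
be the part of its Hessian that commutes with $J$. It is orthogonal to
$\nabla^2\psi-H_\psi$, and
\begin{equation}\label{ddbar}
  \omega_{H_\psi}=\ddb\psi=\tfrac12\,d(\iota_{\nabla\psi}\omega),
  \qquad \tr H_\psi=\tfrac12\Delta\psi .
\end{equation}

\section{The Hodge Index Inequality and Ricci Degeneracy}

\subsection{Surfaces of infinite volume}

\begin{proposition}[Hodge Index Inequality]\label{hodge}
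Let $X$ be a complete connected K\"ahler surface of infinite volume. Every
smooth closed real $(1,1)$-form $\omega_A\in L^2$ satisfies
$\int_X\omega_A^2\le0$.
\end{proposition}

\begin{proof}
For $\psi\in C_c^\infty(X)$, Stokes' theorem, \eqref{algebra} and \eqref{ddbar}
give
\[
  \int_X\omega_A^2=\int_X\bigl(\omega_A-\ddb\psi\bigr)^2
  \le\frac12\int_X\Bigl(\tr A-\frac12\Delta\psi\Bigr)^2d\mu .
\]
It therefore suffices to show that $\Delta C_c^\infty(X)$ is dense in $L^2$. A
function $v\in L^2$ orthogonal to this subspace is harmonic, so
$\int\eta^2|\nabla v|^2\le4\int v^2|\nabla\eta|^2$ for every compactly supported
Lipschitz function $\eta$. By completeness we can let $\eta\to1$ with
$\sup|\nabla\eta|\to0$. Hence $v$ is constant, and $v=0$ because the volume is
infinite.
\end{proof}

\subsection{The closed form of a shrinker surface}

\begin{proof}[Proof of Theorem \ref{degenerate}]
By the contracted Bianchi identity and \eqref{identities},
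\[
  \operatorname{div}(e^{-f}\Ric)=e^{-f}\bigl(\tfrac12\nabla R-\Ric(V)\bigr)=0 .
\]
Since $J$ is parallel, this says that $e^{-f}\rho$ is coclosed. Hence
\begin{equation}\label{theta}
  \Theta:=*\,(e^{-f}\rho)=e^{-f}\Bigl(\frac R2\,\omega-\rho\Bigr)
  \qquad\text{satisfies}\qquad d\Theta=0 .
\end{equation}
As $\Ric\ge0$, we have $|\Theta|\le Re^{-f}\le2fe^{-f}$. By (A) and (B), the
form $\Theta$ lies in $L^2$ and $X$ has infinite volume.
Proposition~\ref{hodge} now gives
\[
  2\int_Xe^{-2f}\det\Ric\,d\mu=\int_X\Theta^2\le0 .
\]
The integrand on the left is nonnegative, so $\det\Ric\equiv0$.
\end{proof}

\section{The Splitting of K\"ahler--Ricci Shrinker Surfaces}

\subsection{The kernel of the Ricci tensor is parallel}

In this subsection $X$ is a noncompact K\"ahler--Ricci shrinker surface with
$\Ric\ge0$ and $R>0$. By Theorem~\ref{degenerate}, the Hermitian matrix $\Ric$
has eigenvalues $0$ and $R/2$. Therefore
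\[
  P:=I-\frac2R\Ric
\]
is the orthogonal projection onto the complex line $E=\ker\Ric$, and it is
smooth. Put
\[
  u:=f-\log R,\qquad U:=\nabla u .
\]
By \eqref{identities} we have $u\ge f-\log(2f)$, so $u$ is proper by (A). From
\eqref{identities}, \eqref{soliton} and \eqref{theta}, respectively, we obtain
\begin{equation}\label{basic}
  U=PV,\qquad P\circ\nabla V=P,\qquad \Theta=\tfrac12e^{-u}\omega_P .
\end{equation}

\begin{lemma}\label{complex}
We have $\nabla_VP=0$ and $H_u=P$.
\end{lemma}

\begin{proof}
Since $\Theta$ is closed, $d\omega_P=du\wedge\omega_P$. This three-form
vanishes, because $du$ and $\omega_P$ are both annihilated by $E^\perp$ and $E$
has real dimension two. By \eqref{basic} we have
$\iota_V\omega_P=\iota_U\omega$. Cartan's formula, \eqref{ddbar} and
$P\circ\nabla V=P$ then give
\[
  2\ddb u=d(\iota_V\omega_P)=\mathcal L_V\omega_P=\nabla_V\omega_P+2\omega_P .
\]
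In other words, $H_u=P+\frac12\nabla_VP$.

Differentiating $P^2=P$ shows that $\nabla_VP$ maps $E$ into $E^\perp$ and
$E^\perp$ into $E$. Let $\chi\in C_c^\infty(\RR)$. Since $du$ vanishes on
$E^\perp$, in a unitary frame adapted to $E\oplus E^\perp$ we have
\[
  H_u=\begin{pmatrix}1&b\\ \bar b&0\end{pmatrix},\qquad
  H_{\chi(u)}=\begin{pmatrix}
     \chi'(u)+\frac12\chi''(u)|U|^2&\chi'(u)\,b\\ \chi'(u)\,\bar b&0
  \end{pmatrix},
\]
where $|b|=\frac14|\nabla_VP|$. The function $\chi(u)$ has compact support
because $u$ is proper. By Stokes' theorem and \eqref{algebra},
\[
  0=\int_X\bigl(\ddb\chi(u)\bigr)^2=-2\int_X\chi'(u)^2|b|^2\,d\mu .
\]
Since $\chi$ is arbitrary, $b\equiv0$.
\end{proof}

\begin{proposition}[Parallel Kernel]\label{parallel}
We have $\nabla^2u=P$ and $\nabla P=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{complex} and \eqref{basic}, we have $\Delta u=2$ and
$\nabla_VU=P\nabla_VV=U$. Also $\nabla_UV=U-\Ric(U)=U$. Since
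$|U|^2=\langle U,V\rangle$ and both $U$ and $V$ are gradients,
\[
  \nabla|U|^2=\nabla_VU+\nabla_UV=2U .
\]
Thus $\frac12\Delta|U|^2=\Delta u=2$. As $\Delta u$ is constant and
$\Ric(U)=0$, Bochner's formula becomes
\[
  2=|\nabla^2u|^2=|H_u|^2+|\nabla^2u-H_u|^2=2+|\nabla^2u-P|^2 .
\]
Hence $\nabla^2u=P$.

Where $U\ne0$, the fields $U$ and $JU$ span $E$. For every vector $Y$, their
derivatives $\nabla_YU=PY$ and $\nabla_Y(JU)=JPY$ lie in $E$. So $\nabla P=0$ on
$\{U\ne0\}$. This set is dense because $\Delta u=2$, and therefore $\nabla P=0$
on $X$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
1. If $\Ric>0$, then $X$ is compact by Theorem~\ref{degenerate}. The positive
form $\rho$ represents $2\pi c_1(X)$, so $X$ is Fano.

2. Suppose that $X$ is noncompact and $\Ric\ge0$. By \eqref{identities}, the
function $R\ge0$ satisfies $\Delta R-\langle V,\nabla R\rangle-2R\le0$. The
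strong maximum principle gives $R\equiv0$ or $R>0$.

If $R\equiv0$, then $\Ric=0$ and $\nabla^2f=g$. Since $J$ is parallel, (C) shows
that $X$ is the Gaussian shrinker $\CC^2$.

If $R>0$, then $E$ and $E^\perp$ are parallel and $J$-invariant by
Proposition~\ref{parallel}. By de Rham's theorem, the universal cover
$\widetilde X$ is the K\"ahler product of two complete simply connected curves.
The factor tangent to $E$ is flat, so it is $\CC$. Restricting \eqref{soliton}
to the other factor makes it a nonflat shrinker, so it is the round $\PP^1$ by
(D), with $\Ric=g$. On $\widetilde X=\PP^1\times\CC$, equation \eqref{soliton}
now says that the lift $\tilde f$ has the same Hessian as $\frac12|z|^2$. Since
$\PP^1$ has no nonzero parallel vector field, the difference is an affine
function of $\operatorname{Re}z$ and $\operatorname{Im}z$. After translating
$z$, we have $\tilde f=\frac12|z|^2+\mathrm{const}$.

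Finally, a deck transformation is holomorphic and preserves $\tilde f$, so it
acts on the minimum set $\PP^1\times\{0\}$. Every automorphism of $\PP^1$ has a
fixed point, so the deck transformation is the identity. Hence
$X=\widetilde X$ is the product shrinker $\PP^1\times\CC$.
\end{proof}

\end{document}
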